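\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Euler's fluid equations: Extremals vs Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The extremals of the kinetic-energy cost of an incompressible fluid solve Euler's equations, whether label advection is enforced (optimal control) or only penalized (metamorphosis). We determine which extremals minimize, and prove that each problem has \emph{no smooth minimizer on an open set of data}. For every tolerance and every dimension $d\ge2$, there is an open set of volume-preserving label data on the torus for which the control problem has exactly one minimizer and the metamorphosis problem has none. For $d\ge3$, an open set of volume-preserving diffeomorphisms of the cube is reached by no shortest path. This makes Shnirelman's non-existence phenomenon stable under perturbation. Both results come from one rigidity theorem: just beyond a simple cut, no other smooth flow can replace the extremal that has ceased to minimize.
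\end{abstract}

\maketitle

\noindent
On a compact Riemannian manifold, a geodesic that passes its cut point is replaced by a shorter one. An ideal fluid also moves along a geodesic \cite{Ar}, and one may ask whether the same replacement occurs. We ask this for both variational problems compared by Holm \cite{Ho}, and find that it can fail in a way that no small change of the data repairs.

\begin{dfn}[Flows and data]\rm
Let $D$ be the torus $\TT^d=\RR^d/\ZZ^d$ or the cube $[0,1]^d$. A \emph{flow} is a smooth family $g_t$, $0\le t\le1$, of volume-preserving diffeomorphisms of $D$ with $g_0=\id$. Its velocity is $u=\dot g\circ g^{-1}$. The \emph{data} are two volume-preserving diffeomorphisms $l_0,l_1$, each the endpoint of a flow. On the torus, flows and labels are lifted to maps of $\RR^d$ with periodic displacement. Neighborhoods refer to the $C^\infty$ topology.
\end{dfn}

\begin{dfn}[Optimization and optimal control]\rm
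For a tolerance $\sigma>0$, \emph{optimization by metamorphosis} seeks the minimum of
\begin{equation}\label{cost}
\int_0^1\!\!\int_D\Big(\frac12|u|^2+\frac1{2\sigma^2}|\pa_tl+u\cdot\nabla l|^2\Big)dx\,dt
\end{equation}
over flows and smooth vector-valued label fields with $l(0)=l_0$, $l(1)=l_1$. The field $l$ is otherwise free, as in the variations of \cite{Ho}. The \emph{optimal control problem} imposes $\pa_tl+u\cdot\nabla l=0$ instead. It is Arnold's problem of minimizing the kinetic action among flows with $g_1=h:=l_1^{-1}\circ l_0$. Throughout, a \emph{minimizer} is a global minimizer in this smooth class.
\end{dfn}

{\bf Objective}
Holm \cite{Ho} showed that the extremals of (\ref{cost}) obey Euler's equations for every $\sigma$, as do those of the control problem \cite{BCHM}. The geometry was extended in \cite{GHR}. A stated motive in \cite{Ho} was that the penalty should turn all extremals into minima. We replace that assertion, which is false in general, by a necessary and sufficient condition (Theorem \ref{crit}). Our main result is the following.

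\begin{thm}[Stable absence of minimizers]\label{main}$\quad$\\
{\rm(a)} Let $D=\TT^d$, $d\ge2$, and $\sigma>0$. On a nonempty open set of data $(l_0,l_1)$, the control problem has exactly one minimizer and the optimization problem has none.\\
{\rm(b)} Let $D=[0,1]^d$, $d\ge3$. There is a nonempty open set of volume-preserving diffeomorphisms $h$, each the endpoint of a flow, for which the control problem has no minimizer.
\end{thm}

The closest earlier result is Shnirelman's construction of diffeomorphisms of the three-dimensional cube with no shortest path from the identity \cite{Sh85}. These have the product form $(h'(x_1,x_2),x_3)$, and the proof rescales $x_3$, so it needs that form exactly; see \cite[Sec.~1.3]{AFnotes}. It is also the non-existence result recorded in \cite{KMS,DHM}. Brenier gave examples in the completion of the group, again of product form \cite{Br89,Br13}. Such examples leave open whether minimizers exist for a $C^\infty$-dense set of endpoints. Part (b) shows that they do not. We know of no earlier open set of non-existence for either problem. On the torus, minimizers of the control problem do exist near the identity \cite{EM,Br89,DHM}. Cut points of fluid flows are studied in \cite{DMSY}.

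We use one approximation theorem. A \emph{generalized flow} from $\id$ to $h$ is a probability measure on paths $\omega$ in $D$ with $\omega(1)=h(\omega(0))$, under which each $\omega(t)$ is uniformly distributed \cite{Br89}. \emph{Shnirelman's theorem} states that on $[0,1]^d$, $d\ge3$, the infimum of the kinetic action over flows ending at $h$ equals the minimum of the mean kinetic action over generalized flows \cite{Sh94}; see also \cite{AF}.
\medskip

{\bf Plan}
There are four parts. The first reduces minimality to a condition on single parcels. The second proves the rigidity theorem. The third applies it to shear flows and proves Theorem \ref{main}(a). The fourth applies it to a vortex and proves Theorem \ref{main}(b). Two cases are treated together:
\begin{itemize}
\item[(M)] metamorphosis on $\TT^d$, with $d\ge2$ and $\sigma>0$ fixed;
\item[(C)] control on $[0,1]^d$, with $d\ge3$.
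\end{itemize}
We write $\|\cdot\|$ for the norm of $L^2(0,1)$.
\medskip

{\bf Minimality and the action of a single parcel}\\
For a given flow, the best label field in (\ref{cost}) is affine in time along trajectories, as is usual in metamorphosis \cite{TY}. Thus in case (M) we minimize
\[
S(g)=\int_D\Big(\frac12\|\dot g(a)\|^2+W(a,g_1a)\Big)da,
\qquad W(x,y)=\frac{|l_1(y)-l_0(x)|^2}{2\sigma^2}.
\]
In case (C) we put $W=0$ and admit only paths with $\omega(1)=h(\omega(0))$.

A flow is an \emph{extremal} if there are smooth functions $p(t,x)$, $p^0(x)$, $p^1(x)$ on $D$ such that all its trajectories are critical points of
\begin{equation}\label{L}
\cL(\omega)=\int_0^1\Big(\frac12|\dot\omega|^2-p(t,\omega)\Big)dt
+W(\omega(0),\omega(1))-p^0(\omega(0))-p^1(\omega(1)).
\end{equation}
In particular $\ddot g=-\nabla p\circ g$, which is Euler's equation. This is exactly stationarity of $S$. In case (M), vary $g_t$ to $\Phi_t\circ g_t\circ\Phi_0^{-1}$, with $\Phi_t$ generated by an arbitrary divergence-free field depending on $t$. The Hodge decomposition then gives $p$, $p^0$ and $p^1$. In case (C), variations with fixed ends give $p$. We take $p^1=0$ and choose $p^0$ so that $\cL$ vanishes on trajectories. This suffices, since an admissible variation of a path is a variation through trajectories plus one with fixed ends.

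In both cases $\cL$ is constant on the connected family of trajectories, and we normalize the constant to zero. Volume preservation then gives, for any competitor $\gamma$,
\begin{equation}\label{excess}
S(\gamma)-S(g)=\int_D\cL(\gamma(a))\,da .
\end{equation}
The corresponding formula holds for generalized flows.

We pass to coordinates moving with $g$. Let $\cH=H^1([0,1];\RR^d)$ in case (M), and let $\cH$ be the subspace of closed loops in case (C). Let $\cP$ consist of the elements of $\cH$ with values in $D$ (all of $\cH$ on the torus). For $b\in\cP$ put
\[
F(b)=\cL\big(t\mapsto g_t(b(t))\big),\qquad E(b)=\|\dot b\|^2 .
\]
Weber's formula reads $Dg^T\dot g=u_0+\nabla\int_0^t(\frac12|\dot g|^2-p\circ g)$. It gives
\begin{equation}\label{F}
F(b)=\int_0^1\Big(\frac12G(t,b)\dot b\cdot\dot b+u_0(b)\cdot\dot b\Big)dt+B(b(0),b(1)),
\qquad G=Dg^TDg .
\end{equation}
Here $B(x,y)$ is smooth, with bounded mixed derivatives. From (\ref{L}) we also have $E\le C(C+F)$.

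All functionals below have integrands that are polynomials of degree at most two in $\dot b$, with smooth coefficients on $[0,1]\times D$. Their endpoint terms, and the derivatives of these, are $O(1+|b(1)-b(0)|^2)$. Call such a functional $\Theta$ \emph{flat} if $\Theta$ and $d\Theta$ vanish at all constant paths. Then
\begin{equation}\label{flat}
|\Theta(b)|\le CE(b),
\end{equation}
by Taylor's formula for $E\le1$ and by the growth bound for $E\ge1$. The constant is bounded by a multiple of the $C^2$ size of the coefficients, weighted as above for the endpoint term. The functional $F$ is flat.

\begin{thm}[Minimality criterion]\label{crit}
In cases {\rm(M)} and {\rm(C)}, an extremal is a minimizer if and only if $F\ge0$ on $\cP$.
\end{thm}

Sufficiency is Brenier's argument \cite{Br89}. For generalized flows with fixed ends, necessary conditions of this type are due to Ambrosio and Figalli \cite{AF}. Case (M), which includes $d=2$, uses a needle variation in the manner of Weierstrass and Pontryagin.
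\smallskip

{\bf Proof:} Sufficiency follows from (\ref{excess}). Conversely, suppose that $F(b)<0$. By density we may take $b$ smooth and interior to $D$.

\emph{Case} (M). Since $d\ge2$, we may assume $\dot b\ne0$. Choose a smooth $R(t)\in SO(d)$ with $Re_1=\dot b/|\dot b|$, and fix $\theta>0$. There are a box $N=[-\Lambda,\Lambda]\times[-1,1]^{d-1}$ and a divergence-free $U\in C_c^\infty(\RR^d)$ with
\[
U=e_1\ \hbox{on }N,\qquad \int_{\RR^d\setminus N}|U|^2\le\theta|N| .
\]
Indeed, take $U=(\pa_2\psi,-\pa_1\psi,0,\dots,0)$ with $\psi=\alpha(z_1/\Lambda)k(z_2)\alpha(z_3)\cdots\alpha(z_d)$. Choose $\alpha,k\in C_c^\infty$ so that $\alpha$ and $k'$ equal $1$ on $[-1,1]$ and have small $L^2$ norm outside it. This controls $U_1$. Then take $\Lambda$ large, since $\int U_2^2=O(1/\Lambda)$.

Let $\phi$ be a radial cutoff equal to $1$ on $N$, and let $\Phi_t$ be the flow of the divergence-free field
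\[
v(t,x)=|\dot b|\,RU(z)+\epsilon\,\phi(z)\dot Rz,\qquad z=R^T(x-b(t))/\epsilon .
\]
For $z\in N$, the paths $b+\epsilon Rz$ are trajectories of $v$. Applying (\ref{flat}) to all the other trajectories, we obtain, as $\epsilon\to0$,
\[
S(g\circ\Phi)-S(g)\le\epsilon^d|N|\big(F(b)+C\theta E(b)+o(1)\big).
\]
This is negative for small $\theta$ and $\epsilon$.

\emph{Case} (C). Choose a smooth probability density $n$ supported so near $0$ that $b+z$ is interior and $F(b+z)\le F(b)/2$ on its support. Put $y_s=b(0)+s(y-b(0))$, and let $\Psi_y$ be the time-one map, in the variable $s$, of the field
\[
-\epsilon\, n(x-y_s)\,(y-b(0))\big/\big(1-\epsilon n(x-y_s)\big).
\]
It carries the density $1-\epsilon n(\cdot-b(0))$ to $1-\epsilon n(\cdot-y)$. Also $\Psi_{b(0)}=\id$ and $\pa_y\Psi_y=O(\epsilon)$. Give the loops $b+z$ the weight $\epsilon n(z)dz$, and the loops $\Psi_{b(t)}(x)$ the weight $(1-\epsilon n(x-b(0)))dx$. All time marginals are uniform, and the mean of $F$ is at most $\epsilon F(b)/2+C\epsilon^2<0$. Composition with $g_t$ gives a generalized flow cheaper than $g$. By Shnirelman's theorem, $g$ is not a minimizer. \qed

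{\bf Loss of minimizers beyond a cut}\\
Write $x=(x',x'')$ with $x'=(x_1,x_2)$. A flow of the cube is \emph{planar} if it has the form $(g_t'(x'),x'')$. For a planar extremal, $F(b)=F'(b')+\frac12E''(b)$, where $E''=\|\dot b''\|^2$.

\begin{dfn}[Simple cut]\label{cut}\rm
An extremal $\bar g$, with functional $\bar F$, has a \emph{simple cut} if:
\begin{itemize}
\item[(i)] $\bar F\ge0$;
\item[(ii)] there are $c_0,\epsilon_0>0$ such that $\bar F\ge c_0E$ whenever $E\le\epsilon_0$;
\item[(iii)] the set $\Gamma=\{\bar F=0,\ E>0\}$ is nonempty, and for some smooth $\rho:D\to\RR$ the functions $\rho\circ b$, $b\in\Gamma$, form a finite set $\{r_j\}$ of smooth nonconstant functions.
\end{itemize}
In case (C) we also require that $\bar g$ be planar, that $\rho=\rho(x')$, and that the ranges of the $r_j$ avoid $\rho(\pa[0,1]^2)$.
\end{dfn}

Thus no parcel has reached a conjugate point, but a thin family of other paths ties with the trajectories.

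\begin{thm}[Rigidity]\label{rigid}
Let $\bar g$ have a simple cut. Let $\tilde g$ be an extremal, planar in case {\rm(C)}, which together with its data is sufficiently close to $\bar g$ and its data. If $\tilde g$ is not a minimizer, then no minimizer exists for any data in some neighborhood of the data of $\tilde g$.
\end{thm}

No symmetry is assumed of the nearby data, and no derivative bound is assumed on a possible minimizer. The idea is that a better flow must send some mass $m$ along paths near $\Gamma$. A test field concentrated at scale $\delta$ detects the stress of this mass with strength $m/\delta^2$. In a smooth minimizer each parcel preserves volume and minimizes its own action, and these two facts limit the response to $m/\delta$.
\smallskip

{\bf Proof:} Suppose that minimizers $g$ exist for a sequence of data converging to those of $\tilde g$. We show that $\tilde g$ is a minimizer. Tildes and bars mark objects belonging to $\tilde g$ and $\bar g$.

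Two small parameters $\delta,\beta$ will appear. Constants $C$ depend only on $\bar g$ and the objects in Definition \ref{cut}, and constants $C_\delta$ may depend also on $\delta$. The symbol $o(1)$ refers to the limit along the sequence, with $\tilde g,\delta,\beta$ fixed. We write $\cR$ for any nonnegative function of $a\in D$ with $\int\cR\,da=o(1)$.
\smallskip

\emph{Step 1. Moving coordinates.}
In case (M) put $\hat g=\tilde g$. In case (C) put $\hat g_t=\tilde g_t\circ k_t$, where $k_t$ is a flow ending at $k=\tilde g_1^{-1}\circ h$ that tends to the identity along the sequence. To construct it, note that $\id+t(k-\id)$ is a diffeomorphism of the cube. Compose it with the triangular (Knothe--Rosenblatt) map that restores the uniform density. That map depends smoothly on the density and is the identity for $t=0,1$.

Define $\hat F(b)$ by evaluating (\ref{L}) on $\hat g_t(b(t))$, with the new $W$ but with the potentials of $\tilde g$. Up to a total time derivative, the coefficients of $\hat F$ differ from those of $\tilde F$ in (\ref{F}) by $\eta=o(1)$ in weighted $C^2$ size. Put
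\[
b_a(t)=\hat g_t^{-1}g_t(a),\qquad m=\int_DE(b_a)\,da .
\]
The map $a\mapsto b_a(t)$ preserves volume, and $b_a(0)=a$. Minimality of $g$ gives
\begin{equation}\label{gain}
S(g)-S(\hat g)=\int_D\big(\hat F(b_a)-\hat F(a)\big)da\le0 .
\end{equation}
Hence $m$ is bounded and $\int\tilde F(b_a)\,da\le o(1)$.

In case (C) we also have $\int E''(b_a)\,da=o(1)$. To see this, replace $b_a''$ by an independent, uniformly distributed constant. This yields a generalized flow whose action is $S(g)-\frac12\int E''+o(1)$. By Shnirelman's theorem, that action is at least $S(g)$.

Let $\tau$ be Lebesgue measure on $[0,1]$ plus unit masses at $0$ and $1$. In our coordinates the parcel action of $g$ is $\hat F(b)-\int q(t,b)\,d\tau$. Here $q$ is the difference of the two pressures for $0<t<1$, and the difference of the endpoint potentials for $t=0,1$. By Theorem \ref{crit}, each $b_a$ minimizes this action. For interior $a$ and $\xi,\upsilon\in\cH$ we therefore have
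\begin{equation}\label{EL}
d\hat F(b_a)\xi=\int\nabla q\cdot\xi\,d\tau,
\end{equation}
and the Hessian
\[
Q_a(\xi,\upsilon)=d^2\hat F(b_a)(\xi,\upsilon)-\int\nabla^2q(\xi,\upsilon)\,d\tau
\]
is nonnegative. Differentiating (\ref{EL}) in $a$ shows that the columns $J_i$ of $J=D_ab_a$ lie in the kernel of $Q_a$. Moreover $J(0)=I$ and $\det J=1$.
\smallskip

\emph{Step 2. An averaged identity.}
For a smooth matrix field $Z(t,x)$ with columns $Z_i$, and a smooth function $f(t,x)$, define
\[
\Theta[Z,f](b)=\sum_i\pa_i\Big\{d\tilde F(b)\,Z_i(\cdot,b)-\int_0^1f(t,b)\,\dot b_i\,dt\Big\}.
\]
Here $\pa_i$ is the derivative under translation of the whole path along $e_i$. In case (C) we require $Z(0,x)=Z(1,x)$. If $Z$ vanishes near $\pa D$, then
\begin{equation}\label{ident}
\int_D\sum_iQ_a\big(e_i,Z_i(\cdot,b_a)\big)\,da=\int_D\Theta[Z,f](b_a)\,da+o(1).
\end{equation}
Indeed, change variables to $x=b_a(t)$ in the term containing $\nabla^2q$ and integrate by parts. It becomes $\iint\nabla q\cdot\sum_i\pa_iZ_i\,dx\,d\tau$, which (\ref{EL}) expresses through $d\hat F$. Replacing $\hat F$ by $\tilde F$ costs $o(1)$. The term with $f$ has mean zero, because $\int\nabla f(t,b_a)\cdot\dot b_a\,da=0$ by volume preservation.

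Let $\tilde Q_x$ be the Hessian of $\tilde F$ at the constant path $x$. Its kernel contains the constants. Suppose that
\begin{equation}\label{adj}
\tilde Q_x\big(\xi,Z_i(\cdot,x)\big)=\int_0^1f(t,x)\,\dot\xi_i\,dt
\qquad\hbox{for all }x,\ i,\ \xi\in\cH .
\end{equation}
Then each expression in braces is flat, and hence so is $\Theta[Z,f]$. This applies in particular when $f=0$ and $Z$ is independent of $t$.
\smallskip

\emph{Step 3. The test field.}
For each $j$ choose a nonzero smooth $\chi_j\ge0$, supported in a closed subinterval of $(0,1)$ on which $\dot r_j\neq0$. Choose $\phi\in C_c^\infty(\RR)$ with $\phi''(0)=1$, and put
\[
\chi(t,x)=\sum_j\chi_j(t)\,\phi\Big(\frac{\rho(x)-r_j(t)}{\delta}\Big),\qquad f=\pa_t\chi .
\]
A fixed point $x$ lies in the support for a time $O(\delta)$. Thus $\|\nabla^k\chi(\cdot,x)\|\le C\delta^{1/2-k}$ for $k\le2$.

By (ii), $\tilde Q_x$ is uniformly coercive on $\cH_0=\{\xi\in\cH:\xi(0)=0\}$ when $\tilde g$ is near $\bar g$. Both sides of (\ref{adj}) vanish for constant $\xi$. So (\ref{adj}) has a unique solution $Z=Y$ with columns in $\cH_0$.

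Put $\varpi=Du_0-Du_0^T$, with $u_0$ and $G$ those of $\tilde g$. If $\xi$ or $\upsilon$ vanishes at both ends, (\ref{F}) gives
\[
\tilde Q_x(\xi,\upsilon)=\int_0^1\dot\xi\cdot(G\dot\upsilon+\varpi\upsilon)\,dt .
\]
Consequently $Y=\chi G^{-1}+X$, where
\[
\tilde Q_x(\xi,X_i)=-\int_0^1\chi\,c_i\cdot\dot\xi\,dt,\qquad c_i=(G\pa_tG^{-1}+\varpi G^{-1})e_i .
\]
Differentiation in $x$ and coercivity give $\|\nabla^kX(\cdot,x)\|_{H^1}\le C\delta^{1/2-k}$ for $k\le2$. Also $G\pa_tX_i+\varpi X_i+\chi c_i$ is independent of $t$, so it equals its time average. Hence $X$ is smooth and $|\nabla^k\pa_tX|\le C\delta^{-k}$ for $k\le1$. In particular,
\begin{equation}\label{Ybd}
|Y|\le C,\qquad |\pa_tY|+|\nabla Y|+|f|\le C/\delta .
\end{equation}

Put $\tilde\Theta=\Theta[Y,f]$, which is flat, and let $\bar\Theta$ be the same functional built from $\bar g$. Integrate the term $u_0\cdot\dot\xi$ of $d\tilde F(b)\xi$ by parts. The only terms of $\tilde\Theta$ not controlled by (\ref{Ybd}) are then
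\[
\int_0^1\Big(G\dot b\cdot(\pa_t+\dot b\cdot\nabla)\sum_i\pa_iY_i-\dot b\cdot\nabla\pa_t\chi\Big)dt .
\]
On inserting $Y=\chi G^{-1}+X$, the terms in $\nabla\pa_t\chi$ cancel. The energy $E$ is bounded on $\Gamma$, so this calculation for $\bar g$ gives
\[
\bar\Theta(b)=\int_0^1\nabla^2\chi(\dot b,\dot b)\,dt+O(\delta^{-3/2}),\qquad b\in\Gamma .
\]
If $\rho\circ b=r_i$, dominated convergence gives
\[
\delta^2\bar\Theta(b)\longrightarrow\sum_j\int_{\{r_j=r_i\}}\chi_j\,\dot r_i^2\,dt>0 ,
\]
uniformly in such $b$. There are finitely many $r_i$. Hence, for some $c_1>0$ and all small $\delta$,
\begin{equation}\label{big}
\bar\Theta\ge c_1\delta^{-2}E\quad\hbox{on }\Gamma .
\end{equation}

\emph{Step 4. Cutoffs at the walls.}
In case (M) put $\zeta=\zeta_0=\zeta_1=1$, $A=\emptyset$ and $E''=0$; the conclusions of this step are then trivial.

In case (C), for small $\delta$, the fields $\chi$ and $Y$ vanish unless $x'$ lies in a fixed compact subset of the open square. Fix a cutoff $\zeta_0(x')$ equal to $1$ near that subset. Choose cutoffs $\zeta_1(x''),\zeta_2(x'')$ with $\zeta_1=1$ on $[\beta/2,1-\beta/2]^{d-2}$ and $\zeta_2=1$ on the support of $\zeta_1$. All three take values in $[0,1]$ and vanish near the walls in their own variables. Put $\zeta=\zeta_0\zeta_2$.

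Let $A$ be the set of $a$ for which $b_a''$ is not contained in $[\beta,1-\beta]^{d-2}$. Since $\int E''=o(1)$, we have $|A|\le C\beta+o(1)$. As $\bar F\ge0$ and $E\le C(1+\bar F)$,
\begin{equation}\label{A}
\int_A(1+E)\,da\le C\int_D\bar F\,da+C\beta+o(1).
\end{equation}
Here and below, functionals are evaluated at $b_a$. We claim that
\begin{equation}\label{cutoff}
\begin{split}
\big|\Theta[\zeta_1Y,\zeta_1f]-\tilde\Theta\big|&\le C_\delta1_A(1+E)+\cR,\\
\big|\Theta[\zeta^2I,0]-\Theta[\zeta_0^2I,0]\big|&\le C1_A(1+E)+\cR .
\end{split}
\end{equation}
Both differences vanish off $A$. Terms with no derivative of $\zeta_1$ or $\zeta_2$ have bounds independent of $\beta$. By planarity, $Y$ is block diagonal and independent of $x''$, and $\tilde F=\tilde F'+\frac12E''$. So every term with a derivative of $\zeta_1$ or $\zeta_2$ contains a factor $\dot b''$. Such a term is at most a multiple of $\sqrt{E''}(1+\sqrt E)$, which is of type $\cR$.
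\smallskip

\emph{Step 5. Positivity controls the Hessian.}
Write $\zeta$ also for $\zeta(b_a(t))$, and put
\[
T=T_a=\sum_iQ_a(\zeta e_i,\zeta e_i)+\|\dot\zeta\|^2 .
\]
Let $L(t,x,v)$ and $B(x,y)$ denote the integrand and the endpoint term of $\hat F$. For a constant vector $e$ and a scalar $s(t)$ with $se\in\cH$, direct calculation gives a Jacobi-type identity in which $q$ cancels:
\begin{equation}\label{IMS}
Q_a(se,se)-Q_a(e,s^2e)=\int_0^1L_{vv}(e,e)\,\dot s^2dt-B_{xy}(e,e)\big(s(1)-s(0)\big)^2 .
\end{equation}
The right side is at most $C|e|^2\|\dot s\|^2$ in absolute value. Take $s=\zeta$ and use (\ref{ident}), (\ref{cutoff}) and the flatness of $\Theta[\zeta_0^2I,0]$. This gives
\begin{equation}\label{T}
\int_DT\,da\le Cm+C\beta+o(1).
\end{equation}
This averaging over translations is an infinitesimal form of Brenier's difference-quotient argument \cite{Br99}.

Next we show that, if $\xi\in\cH$ vanishes at all times when $\zeta\ne1$, then
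\begin{equation}\label{Qbd}
|Q_a(e_i,\xi)|\le C\|\xi\|_\infty T+C\|\dot\xi\|\,(T+E+\eta)^{1/2}.
\end{equation}
Let $\varphi$ be a component of $\xi$, let $e$ be $e_i$ or $e_i+e_j$, and let $\nu>2\|\varphi\|_\infty$. Apply (\ref{IMS}) with $s=\zeta(\nu\pm\varphi)^{1/2}$, so that $s^2=\nu\zeta^2\pm\varphi$. Since $Q_a\ge0$ and $Q_a(e,\zeta^2e)\le CT$, we get
\[
|Q_a(e,\varphi e)|\le C\big(\nu T+\|\dot\varphi\|^2/\nu\big).
\]
Optimizing in $\nu$ and polarizing bounds $Q_a(e_i,\varphi e_j)+Q_a(e_j,\varphi e_i)$ as in (\ref{Qbd}). The difference does not involve $q$:
\[
Q_a(e_i,\varphi e_j)-Q_a(e_j,\varphi e_i)
=\int_0^1\big(L_{x_iv_j}-L_{x_jv_i}+B_{x_iy_j}-B_{x_jy_i}\big)\dot\varphi\,dt .
\]
The same expression for $\tilde F$ at the constant path $a$ is zero. So it is at most $C(\sqrt E+\eta)\|\dot\varphi\|$ in absolute value, and (\ref{Qbd}) follows.
\smallskip

\emph{Step 6. Each parcel preserves volume.}
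Put $\xi_i=(\zeta_1Y_i)(\cdot,b_a)$. We claim that
\begin{equation}\label{point}
\sum_iQ_a(e_i,\xi_i)\le\frac C\delta(T+E+1_A)+C_\delta\bar F+\cR .
\end{equation}
Fix a small $\epsilon_1\le\epsilon_0$, independent of $\delta$ and $\beta$. By (\ref{Ybd}), $\|\xi_i\|_\infty\le C$, and $\|\dot\xi_i\|$ is at most $C\delta^{-1}(1+\sqrt E)$ plus a $\beta$-dependent multiple of $\sqrt{E''}$. If $a\in A$ or $T+E\ge\epsilon_1$, then (\ref{point}) follows from (\ref{Qbd}) and Young's inequality.

Now let $a\notin A$ and $T+E<\epsilon_1$, and put $t_a=T+E+\eta$. We may assume that $b_a$ meets the spatial support of $Y$, since otherwise $\xi_i=0$. For small $\epsilon_1$, we then have $\zeta=\zeta_1=1$ along the whole path. The formula
\[
\int\varphi\,\pa_i\pa_jq\,d\tau=\big(d^2\hat F(b_a)-\tilde Q_a\big)(e_i,\varphi e_j)-Q_a(e_i,\varphi e_j)
\]
and (\ref{Qbd}) bound its left side by $C\sqrt{t_a}\,\|\varphi\|_{H^1}$. Since $H^1$ is an algebra, the form $Q_a-\tilde Q_a$ has norm at most $C\sqrt{t_a}$ on $\cH$. For small $\epsilon_1$ and $\eta$, the form $Q_a$ is therefore uniformly coercive on $\cH_0$. Now $J_i-e_i\in\cH_0$ and $Q_a(J_i-e_i,J_i-e_i)=Q_a(e_i,e_i)$. Hence $\|J-I\|_{H^1}^2\le CT$.

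Put $y_i=Y_i(\cdot,a)$. Using $Q_a(J_i,\cdot)=0$ and (\ref{adj}), we find
\[
\sum_iQ_a(e_i,\xi_i)=\sum_iQ_a(e_i,\xi_i-y_i)-\sum_i(Q_a-\tilde Q_a)(J_i-e_i,y_i)-\int_0^1f(t,a)\operatorname{tr}\dot J\,dt .
\]
The first sum is at most $C_\delta\sqrt{t_aE}\le t_a+C_\delta\bar F$, by (\ref{Qbd}) and (ii). The second is $O(t_a/\delta)$. For the last term, $\det J=1$ gives
\[
\operatorname{tr}\dot J=\operatorname{tr}\big(\dot J(I-J^{-1})\big),
\]
so that term is $O(T/\delta)$. This proves (\ref{point}).
\smallskip

\emph{Step 7. Conclusion.}
Integrate (\ref{point}), and use (\ref{ident}), (\ref{A}), (\ref{cutoff}) and (\ref{T}). With a constant $C_1$ independent of $\delta$, $\beta$ and $\tilde g$, we obtain
\begin{equation}\label{upper}
\int_D\tilde\Theta\,da\le\frac{C_1}\delta m+C_\delta\Big(\int_D\bar F\,da+\beta\Big)+o(1).
\end{equation}
By (\ref{big}) we can now fix $\delta$ so that $\bar\Theta>(C_1/\delta+1)E$ on $\Gamma$. Then
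\begin{equation}\label{lower}
\bar\Theta\ge(C_1/\delta+1)E-C_\delta\bar F\quad\hbox{on all of }\cP .
\end{equation}
Otherwise, by (\ref{flat}), there are paths with $\bar\Theta<(C_1/\delta+1)E$ and $\bar F/E\to0$. Their energies exceed $\epsilon_0$ by (ii), and are bounded because $E\le C(1+\bar F)$. A subsequence converges weakly in $H^1$, after lattice translations on the torus. By (i) and lower semicontinuity, $\bar F$ vanishes at the limit. The quadratic term in (\ref{F}) then converges, so the convergence is strong. The limit lies in $\Gamma$, contradicting the choice of $\delta$.

By (\ref{flat}), $|\tilde F-\bar F|+|\tilde\Theta-\bar\Theta|\le\kappa E$, where $\kappa\to0$ as $\tilde g$ and its data approach $\bar g$ and its data. Step 1 gives $\int\bar F\le\kappa m+o(1)$. So (\ref{upper}) and (\ref{lower}) imply
\[
m\le C_\delta(\kappa m+\beta)+o(1).
\]
Require $\tilde g$ to be so close to $\bar g$ that $C_\delta\kappa\le\frac12$. Since $\beta$ is arbitrary, $m\to0$. By (\ref{gain}), $S(g)\to\tilde S(\tilde g)$.

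Finally, let $\gamma$ be any competitor of $\tilde g$. Then $\gamma$ in case (M), or $\gamma_t\circ k_t$ in case (C), competes with $g$, and its cost tends to $\tilde S(\gamma)$. Thus $\tilde S(\tilde g)\le\tilde S(\gamma)$, and $\tilde g$ is a minimizer. \qed

{\bf Shear flows: control succeeds where optimization fails}\\
{\bf Proof of Theorem \ref{main}(a):} Put $\theta=2\pi x_1$ and $s=1+\sigma^2$. For $0<c\le1/10$ and $\lambda\ge5c$, take
\[
l_i(x)=x+f_i(\theta)e_2,\qquad
f_0=\lambda\cos\theta+\frac c2\sin2\theta,\qquad
f_1=\lambda\cos\theta-\frac c2\sin2\theta .
\]
Consider the steady shear $u=(c/s)\sin2\theta\,e_2$, with $p=0$. It does not depend on $\lambda$.

For a path $\omega$ put $z=\omega(1)-\omega(0)$. Write its initial and final angles as $\theta_0=\bar\theta-w$ and $\theta_1=\bar\theta+w$, so that $z_1=w/\pi$. Put $\Delta=f_0(\theta_0)-f_1(\theta_1)$. Since $\int_0^{2\pi}f_0\,df_1=0$, the quantity
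\[
\frac12\Delta^2-\int_{\theta_0}^{\theta_1}\big(f_0-f_0(\theta_0)\big)\,df_1
\]
is a periodic function of $\theta_0$ plus a periodic function of $\theta_1$. Take these to be $sp^0$ and $sp^1$. Completing the square in $z_2$ gives
\begin{equation}\label{shear}
\cL=\frac12\|\dot\omega-z\|^2+\frac{s}{2\sigma^2}\Big[\Big(z_2-\frac\Delta s\Big)^2+|z''|^2\Big]+\frac\Phi s,
\end{equation}
where $\Phi=\alpha w^2+\int_{\theta_0}^{\theta_1}(f_0-f_0(\theta_0))\,df_1$ and $\alpha=s^2/(2\pi^2\sigma^2)\ge2/\pi^2$. With $y=\cos\bar\theta$, evaluation of the integral gives
\[
\Phi=\alpha w^2+2\lambda^2(1-y^2)\sin^2w-\frac{c^2}2(2y^2-1)^2\sin^22w
-c\lambda\Big(4y-\frac83y^3\Big)\sin^3w .
\]
Every term in (\ref{shear}) vanishes to second order on the trajectories of $u$. So the shear is an extremal for each $\lambda$.

For $|y|\le1$ and $\sin w\neq0$,
\[
\pa_y^2\Phi\le(-4\lambda^2+16c^2+16c\lambda)\sin^2w<0 .
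\]
The minimum over $y$ is therefore attained only at $y=1$ or $y=-1$, and
\[
\min_y\Phi=\alpha w^2-\frac{c^2}2\sin^22w-\frac43c\lambda|\sin w|^3 .
\]
By Theorem \ref{crit}, the shear minimizes exactly when $\lambda\le\lambda_*$, where
\begin{equation}\label{lstar}
\lambda_*=\min_{\sin w\ne0}\frac{3\big(\alpha w^2-\frac12c^2\sin^22w\big)}{4c|\sin w|^3}
\ \ge\ \frac{3(\alpha-2c^2)}{4c}\ >\ 5c .
\end{equation}

At $\lambda=\lambda_*$ the cut is simple. Condition (i) holds by definition. For small $w$ we have $\Phi\ge\alpha w^2/2$. Then (\ref{shear}) controls $\|\dot\omega_1\|^2$, and hence the square of $\Delta-c\sin4\pi\omega_1(t)$. It thus controls $\|\dot\omega-u(\omega)\|^2$, which is comparable to $E$. This gives (ii).

The quotient in (\ref{lstar}) is analytic off $\pi\ZZ$, and tends to infinity at $\pi\ZZ$ and as $|w|\to\infty$. So it has finitely many minimum points. For a path in $\Gamma$, the first coordinate is affine in time, $w$ is one of these nonzero points, and $\bar\theta\in\pi\ZZ$. The shear does not change the first coordinate. Thus (iii) holds with $\rho=\cos2\pi x_1$.

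Fix $\lambda$ slightly above $\lambda_*$. By Theorem \ref{rigid}, the optimization problem has no minimizer on a neighborhood of $(l_0,l_1)$.

The control problem sees only $h=l_1^{-1}\circ l_0=\id+c\sin2\theta\,e_2$. Fix a large Sobolev index $k$. By \cite{EM}, the Euler exponential map is a smooth diffeomorphism from a neighborhood of $0$ in the divergence-free $H^k$ fields onto a neighborhood of $\id$ in the volume-preserving $H^k$ diffeomorphisms. Choose $c$ small at the outset, and shrink the neighborhood of the data. Then each $h$ that occurs is reached by an Euler flow with $\sup|\nabla^2p|<\pi^2$.

The inverse of the exponential map is smooth and commutes with translations. Since $h$ is smooth, the initial velocity is therefore smooth, and so is the flow \cite{EM}. By Poincar\'e's inequality, each trajectory is the unique minimizer of its parcel action with fixed ends. By (\ref{excess}) this flow is the only minimizer, as in \cite{Br89,DHM}. \qed

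{\bf A vortex in the cube: control fails on an open set}\\
{\bf Proof of Theorem \ref{main}(b):} We construct a planar steady vortex with a simple cut. Dilating $x'$ multiplies $F'$ by a constant, so we may work in the square $[-R-2,R+2]^2$, with $R$ large.

Choose a nonzero $k\in C_c^\infty(0,1)$, $k\ge0$, such that $(k^2)'$ attains its maximum $\mu>0$ at a single point $x_*$. Then $k(x_*)>0$. With $r=|x'|$, put
\[
P'(r)=k(r-R)^2,\qquad n(r)=P'(r)/r .
\]
For $\lambda>0$, rotation with angular velocity $\Omega=\sqrt{\lambda n}$ is a smooth steady Euler flow with pressure $\lambda P$. Below, $\lambda$ stays bounded as $R\to\infty$, so $0\le\Omega<\pi$.
\smallskip

\emph{Step 1. Radial reduction.}
An admissible planar path has $r(t)=r_0+\xi(t)$ with $\xi\in H_0^1$. Write $\av{\cdot}$ for the time average, and put $K=\frac12\|\dot\xi\|^2$ and $I=\av{r^{-2}}$. If $r>0$ throughout, the polar angle $\vartheta$ increases by some $\Delta\in\Omega(r_0)+2\pi\ZZ$, and
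\begin{gather}
\cL=K-\lambda V+\frac12\Big\langle r^2\Big(\dot\vartheta-\frac{\Delta}{Ir^2}\Big)^2\Big\rangle
+\frac{\Delta^2-\Omega(r_0)^2}{2I},\label{polar}\\
V=\av{P(r)}-P(r_0)-\frac{n(r_0)}2\Big(\frac1I-r_0^2\Big).\nonumber
\end{gather}
The last two terms of (\ref{polar}) are nonnegative. If $r$ vanishes somewhere, then $I=\infty$, and still $\cL\ge K-\lambda V$. Note that $V$ is linear in $P$.

Expanding in $\xi$ gives $V=V_2+V_3+O(\|\xi\|_\infty^4)$, where
\[
V_2=\frac{P''}2\av{\xi^2}-\frac n2\big(4\av\xi^2-3\av{\xi^2}\big),\qquad
V_3=\frac{P'''}6\av{\xi^3}-\frac n{r_0}\big(2\av{\xi^3}-6\av\xi\av{\xi^2}+4\av\xi^3\big),
\]
with coefficients evaluated at $r_0$. Put $M=\sup V/K$ and $M_0=\sup V_2/K$, over $r_0$ and $\xi\ne0$.
\smallskip

\emph{Step 2. The cut precedes the first conjugate point of a parcel.}
We have $0\le n\le C/R$ and $|1/I-r_0^2-2r_0\av\xi|\le C\|\xi\|_\infty^2$. The latter follows by expansion if $\|\xi\|_\infty\le r_0/2$, and term by term otherwise. Hence
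\[
V=\int_0^1(1-s)\av{P''(r_0+s\xi)\,\xi^2}\,ds+O(K/R).
\]
By Poincar\'e's inequality, the integral is at most $\mu K/\pi^2$. Asymptotic equality forces $\xi/\|\dot\xi\|$ to approach a multiple of $\sin\pi t$. It also forces $r_0-R+s\xi(t)\to x_*$ in measure in $(s,t)$, and hence $r-R\to x_*$ uniformly.

Thus $M$ and $M_0$ tend to $\mu/\pi^2$ as $R\to\infty$. Moreover, for large $R$, all paths with $V/K$ sufficiently near $M$ stay in a closed interval $U$ about $R+x_*$ on which $P'>0$.

The supremum $M_0$ is attained, by weak compactness. Take a maximizer $(r_0,\xi)$, normalized so that $\xi\to\sin\pi t$ as $R\to\infty$. It satisfies $r_0-R\to x_*$. The condition $\pa_{r_0}V_2=0$ reads
\[
r_0P'''\av{\xi^2}=(P''-n)\big(4\av\xi^2-3\av{\xi^2}\big).
\]
Substituting in $V_3$ gives
\[
r_0V_3\longrightarrow\frac{4\mu}{9\pi}\Big(\frac{16}{\pi^2}-\frac32\Big)>0 .
\]
For large $R$, a small positive multiple of $\xi$ therefore has $V/K>M_0$. Fix such an $R$, so that $M>M_0$.
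\smallskip

\emph{Step 3. A generic profile.}
Take a cutoff $\psi$ supported in $\{P'>0\}$ and equal to $1$ near $U$. Consider the perturbations $\Pi=\psi(r)\sum_ja_jr^j/j!$ with $(a_j)\in\ell^2$. The quantity $M(P+\Pi)$ is a supremum of uniformly Lipschitz affine functions of $(a_j)$, so it is convex and continuous.

By Mazur's theorem, a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense set \cite[Thm.~1.20]{Ph}. Choose a small $\Pi$ in that set, and rename $P+\Pi$ as $P$. The smoothness of $\Omega$, the inequality $M>M_0$ and the confinement to $U$ all persist.

Since $V=V_2+O(K^{3/2})$ uniformly for small $K$, a maximizing sequence for $M$ has $K$ bounded below. It has $K$ bounded above, because $V$ is bounded for paths in $U$. By weak compactness, $M$ is attained.

Each maximizer $r(t)$ supplies a subgradient of $M$ of the form
\[
\Pi\longmapsto\frac1K\big(\av{\Pi(r)}-\Pi(r_0)-\gamma\,\Pi'(r_0)\big),\qquad \gamma\in\RR .
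\]
By differentiability, these functionals all coincide. Polynomials are dense in $C^1(U)$, so they coincide as distributions.

A maximizer minimizes $K-\lambda_*V$, where $\lambda_*=1/M$. It is thus a nonconstant solution of
\[
\ddot r=-\lambda_*P'(r)+\ell^2/r^3,\qquad \ell^2=\lambda_*n(r_0)/I^2 .
\]
The zeros of $\dot r$ are therefore isolated, and the occupation measure of $r$ has no atoms. So the common distribution determines $r_0$, $K$ and the occupation measure. These determine $I$, $\ell$ and the conserved energy
\[
\frac12\dot r^2+\lambda_*P+\frac{\ell^2}{2r^2}=K+\lambda_*\av{P(r)}+\frac{\ell^2I}2 .
\]
Hence $\dot r(0)^2$ is determined, and there are at most two maximizers.
\smallskip

\emph{Step 4. The cut is simple.}
Take $\lambda=\lambda_*$. Condition (i) follows from $\cL\ge K-\lambda_*V\ge0$.

For (ii), let $E$ be small. If $r_0<R-1$, the path stays in fluid at rest, and $F=E/2$. Otherwise $\Delta=\Omega(r_0)$, and $M>M_0$ gives $K-\lambda_*V\ge c_2K$ for some $c_2>0$. Also $\Delta/(Ir^2)-\Omega(r)=O(\sqrt K)$. So (\ref{polar}) controls $2K+\av{r^2(\dot\vartheta-\Omega(r))^2}$, which is comparable to the planar part of $E$. The remaining part of $F$ is $E''/2$.

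If $\cL=0$ and $K=0$, then (\ref{polar}) shows that the path is a trajectory. Thus the radius of every path in $\Gamma$ is one of the maximizers of Step 3. Conversely, each maximizer, with $\dot\vartheta=\Omega(r_0)/(Ir^2)$, gives a path in $\Gamma$. The vortex preserves $r$, so (iii) holds with $\rho=r^2$. The interval $U$ stays away from the walls.

For $\lambda$ slightly above $\lambda_*$, the same construction gives an admissible path with $\cL=K-\lambda V<0$. By Theorem \ref{crit}, this vortex is not a minimizer. By Theorem \ref{rigid}, no $h$ in a neighborhood of its endpoint is reached by a minimizer. Each such $h$ is reached by the flow $\hat g$ from Step 1 of the proof of Theorem \ref{rigid}. \qed

\begin{remark}\rm
Optimal control and metamorphosis share their Eulerian equations, but by Theorem \ref{main}(a) they differ in solvability on an open set, for every tolerance. By Theorem \ref{main}(b), the endpoints of smooth shortest paths are not $C^\infty$-dense among the attainable configurations of the cube.

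These results concern smooth minimizers. Brenier's generalized minimizers still exist in (b) \cite{Br89}, and we do not describe their structure. The examples in (a) have $l_0\ne\id$. We make no non-existence claim for the control problem in dimension two, where Shnirelman's theorem is unavailable.
\end{remark}

\end{document}
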